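# A short proof of the soliton asymptotics for the KdV shock problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Egorova, Michor and Teschl on soliton asymptotics for the KdV shock problem of low regularity. It consists of one convolution estimate for the Airy function, one Neumann series, and the expansion of an $N\times N$ determinant. It uses no Riemann–Hilbert problem and no smoothness of the scattering data. It also gives a smaller error in a larger region, and it allows a resonance.

## 1. Known results and the new statement

Consider
$$q_t-6qq_x+q_{xxx}=0,\qquad q(x,0)=q_0(x),$$
where $q_0$ is real and continuous, $c>0$, and
$$\int_0^\infty(1+x)\bigl(|q_0(x)|+|q_0(-x)+c^2|\bigr)\,dx<\infty. \tag{1}$$
As in [EMT1, EMT2], $q$ is the solution given by the inverse scattering transform; see (S3) below.

Let $-\kappa_N^2<\dots<-\kappa_1^2<-c^2$ be the eigenvalues of $-\partial_x^2+q_0$, and let $\gamma_j$ be the right norming constants. Put
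$$q^{sol}(x,t)=-\sum_{j=1}^N\frac{2\kappa_j^2}{\cosh^2\theta_j},\qquad 
\theta_j=\kappa_jx-4\kappa_j^3t-\frac12\log\frac{\gamma_j^2}{2\kappa_j}-\sum_{l>j}\log\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}.$$
The result to be reproved is the following.

**Theorem A** ([EMT2, Theorem 1.1]). *Let $m_0\ge4$, $n_0\ge m_0+3$ and $q_0\in C^{n_0}(\mathbb R)$, with*
$$\int_0^\infty x^{m_0}\bigl(|q_0(x)|+|q_0(-x)+c^2|\bigr)dx+\sum_{i=1}^{n_0}\int_{\mathbb R}|x|^{m_0-1}|q_0^{(i)}(x)|\,dx<\infty .$$
*Suppose that $N\ge 1$ and that $-c^2$ is not a resonance. Then for $\beta\ge0$, as $t\to\infty$,*
$$q=q^{sol}+O\bigl(t^{-\min\{m_0-3,\ \beta+1\}}\bigr)\quad\text{uniformly for } x\ge4c^2t+\tfrac\beta c\log t .$$

Earlier, Egorova, Gladka, Kotlyarov and Teschl [EGKT] treated exponentially decaying perturbations of the step in the region $x\ge(4c^2+\varepsilon)t$. Using the Marchenko equation, [EMT1] obtained the error $O(t^{-(m_0-3/2-\varepsilon)})$ for $x\ge4c^2t+\frac{m_0-3/2-\varepsilon}{2c}\log t$. There the perturbation and its first two derivatives have $m_0\ge3$ moments. That region does not reach the line $x=4c^2t$, so the result does not contain Theorem A. The only proof of Theorem A known to me is the nonlinear steepest descent proof in [EMT2].

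Put
$$\sigma(x)=\int_x^\infty|q_0(y)|\,dy,\qquad 
\alpha=\begin{cases}3/2&\text{if $-c^2$ is not a resonance,}\\ 1/2&\text{if it is.}\end{cases}$$
By (1), $\sigma$ is bounded, nonincreasing and integrable on $[0,\infty)$.

**Theorem 1.** *Assume (1), and let $q$ be given by the inverse scattering transform. There are $C,L,t_0,\delta>0$ such that, in the region*
$$\Omega=\Bigl\{(x,t):\ t\ge t_0,\quad x\ge4c^2t-\frac{\alpha}{2c}\log t+L\Bigr\},$$
*we have*
$$|q(x,t)-q^{sol}(x,t)|\le C\Bigl(\sigma(x/2)+t^{-\alpha}e^{-2c(x-4c^2t)}+e^{-\delta t}\Bigr).$$

**Corollary 2.** *Suppose also that $\int_0^\infty x^m|q_0|\,dx<\infty$ for some $m\ge1$, and let $\beta>-\alpha/2$. Then, as $t\to\infty$,*
$$q=q^{sol}+O\bigl(t^{-\min\{m,\ 2\beta+\alpha\}}\bigr)\quad\text{uniformly for } x\ge4c^2t+\tfrac\beta c\log t .$$
*In particular, Theorem A holds.*

*Proof.* For large $t$ this region lies in $\Omega$. In it, $\sigma(x/2)=O(x^{-m})=O(t^{-m})$ and $e^{-2c(x-4c^2t)}\le t^{-2\beta}$. For Theorem A take $m=m_0$ and $\alpha=3/2$, and note that $\min\{m_0,2\beta+\frac32\}>\min\{m_0-3,\beta+1\}$ for $\beta\ge0$. ∎

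Taking $2\beta=m_0-\frac32-\varepsilon$ also recovers the asymptotics of [EMT1], with a smaller error.

### What is new

The main contribution is the proof, which makes two simplifications.

1. Both [EMT1] and [EMT2] differentiate the reflection coefficient and match its Taylor expansion at $k=0$ with that of the spectral density on $[0,ic]$. Then [EMT2] constructs rational and analytic approximations and deforms contours. We instead use the decay of the Marchenko kernel at $t=0$, in which this cancellation is automatic, and propagate it with the Airy function (§3).

2. The proof in [EMT2] uses $2N+1$ regions, conjugations by Blaschke products, and a matrix model solution with a pole at $k=0$. We instead write a ratio of two tau functions as a convex combination, which handles all solitons and all of $\Omega$ at once (§§4–5).

The better exponent, the larger region, and the removal of the smoothness and nonresonance hypotheses from the asymptotic analysis require no extra work.

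The tools are classical. Treating the continuous part of the Marchenko kernel as a perturbation of the discrete part goes back to Tanaka [T] and Eckhaus and Schuur [ES]. Airy convolutions were used in the existence theory of Cohen and Kappeler [CK2]. The role of the spectral edge was found by Khruslov [Kh]. The sum over subsets in §5 is that of Hirota's $N$-soliton formula [H].

## 2. Background

We use the following standard facts. None of them concerns large times. Throughout, constants depend only on $q_0$.

**(S1) Transformation operator** [M, §3.1]. The right Jost solution for $q_0$ is
$$\phi(k,x)=e^{ikx}+\int_x^\infty K(x,y)e^{iky}\,dy.$$
Here $K$ is real and $C^1$, and $K(x,x)=\frac12\int_x^\infty q_0$. For $y\ge x\ge0$,
$$|K(x,y)|\le C\sigma\bigl(\tfrac{x+y}2\bigr),\qquad |(K_x-K_y)(x,y)|\le C\sigma(x)\,\sigma\bigl(\tfrac{x+y}2\bigr).$$
The norming constants are defined by $\gamma_j^{-2}=\int_{\mathbb R}\phi(i\kappa_j,x)^2dx$.

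**(S2) Scattering data** [CK1, EGLT]. The right reflection coefficient satisfies $R\in L^2(\mathbb R)$ and $R(-k)=\overline{R(k)}$. Let $W(k)$ be the Wronskian of the left and right Jost solutions. Then $|W(ih)|$ is continuous on $[0,c]$ and positive on $[0,c)$. Resonance means $W(ic)=0$, and in that case $|W(ih)|/\sqrt{c-h}$ has a positive limit as $h\uparrow c$. Hence
$$0\le\rho(h):=\frac{2h\sqrt{c^2-h^2}}{\pi|W(ih)|^2}\le Ch\,(c-h)^{\alpha-1},\qquad 0<h<c. \tag{2}$$

**(S3) Inverse scattering transform** [Kh; EGLT; EMT1, §3]. Define
$$G(s,t)=\frac1{2\pi}\int_{\mathbb R}R(k)e^{iks+8ik^3t}dk+\int_0^c\rho(h)e^{8h^3t-hs}dh,$$
$$F(s,t)=G(s,t)+\sum_{j=1}^N\gamma_j^2e^{8\kappa_j^3t-\kappa_js}.$$
Let $K(x,y,t)$ be the transformation kernel of $q(\cdot,t)$. The function $B(y)=K(x,x+y,t)$ is continuous, bounded and integrable on $[0,\infty)$, and
$$B(y)+F(2x+y,t)+\int_0^\infty F(2x+y+z,t)B(z)\,dz=0,\qquad q(x,t)=-2\partial_xB(0). \tag{3}$$
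If $R\notin L^1$, the Fourier integral is taken in $L^2$ and we use its continuous representative.

Statement (S3) is the Marchenko equation with the usual time evolution of the scattering data. The Riemann–Hilbert problem of [EMT2] is built from the same data. For $q_0$ as in Theorem A, [EMT2, §2.1] takes the existence and uniqueness of this solution from [EMT1], and so do we. For rougher data, Theorem 1 applies to any solution satisfying (S3). We claim no new existence result; see [GR] for that question.

## 3. The continuous part of the kernel is small

We start at $t=0$. The first lemma is classical [M], and we include its proof.

**Lemma 3.** *The function $F_0=F(\cdot,0)$ is $C^1$ on $[0,\infty)$, and*
$$|F_0(s)|+\int_s^\infty|F_0'(u)|\,du\le C\sigma(s/2),\qquad s\ge0 .$$

*Proof.* On $(0,\infty)$, $F_0$ is the sum of an $L^2$ function and a bounded continuous function. So (3) shows that $F_0$ is continuous, and $\sigma(u/2)F_0(u)$ is integrable. Setting $t=y=0$ in (3) gives
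$$F_0(2x)=-K(x,x)-\int_{2x}^\infty K(x,u-x)F_0(u)\,du .$$
Since $|K(x,u-x)|\le C\sigma(u/2)$, Gronwall's inequality gives $|F_0(2x)|\le C\sigma(x)$. Differentiating the right side, we get
$$2F_0'(2x)=\tfrac12q_0(x)+2K(x,x)F_0(2x)-\int_{2x}^\infty(K_x-K_y)(x,u-x)F_0(u)\,du .$$
Now $\int_x^\infty\sigma^2\le C\sigma(x)$. Hence (S1) gives $|F_0'(2x)|\le\frac14|q_0(x)|+C\sigma(x)^2$, and integration finishes the proof. ∎

**Lemma 4.** *For $t\ge1$ the function $G(\cdot,t)$ is $C^1$. For $s\ge6c^2t$,*
$$|G(s,t)|+|G_s(s,t)|\le CE(s,t),\qquad E(s,t):=\sigma(s/4)+t^{-\alpha}e^{-c(s-8c^2t)}+e^{-cs/36}.$$

*Proof.* Write $G=H+\int_{c/4}^c\rho(h)e^{8h^3t-hs}dh$.

*The edge term.* Let $c/4\le h\le c$. If $s\ge9c^2t$, then $8h^3t-hs\le-hs/9\le-cs/36$. If $s\le9c^2t$, then
$$\begin{aligned}8h^3t-hs&=-c(s-8c^2t)-(c-h)\bigl(8(c^2+ch+h^2)t-s\bigr)\\&\le-c(s-8c^2t)-(c-h)c^2t .\end{aligned}$$
By (2) and $\int_0^\infty u^{\alpha-1}e^{-c^2tu}du=Ct^{-\alpha}$, the edge term is $O(E)$. So is its $s$-derivative, which only has an extra factor $-h$ in the integrand.

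*The Airy kernel.* Let
$$A_t(s)=(24t)^{-1/3}\operatorname{Ai}\bigl((24t)^{-1/3}s\bigr)=\frac1{2\pi}\int_{\mathbb R+ic/2}e^{iks+8ik^3t}dk,\qquad J_t(s)=\int_s^\infty A_t(u)\,du .$$
For $t\ge1$ and all real $s$,
$$|A_t(s)|+|J_t(s)|\le C,\qquad |A_t'(s)|+|A_t(s)|+|J_t(s)|\le Ce^{c^3t-cs/2}. \tag{4}$$
The first bound holds because $\operatorname{Ai}$ and its primitive are bounded. The second holds because at $k=\xi+ic/2$ the integrand has modulus $e^{c^3t-cs/2-12ct\xi^2}$.

*The term $H$.* Its initial value is
$$f(y):=H(y,0)=r(y)+\int_0^{c/4}\rho(h)e^{-hy}dh,$$
where $r\in L^2$ is the inverse Fourier transform of $R$. This formula gives the first bound in
$$\int_{-\infty}^0e^{cy/2}|f(y)|\,dy<\infty,\qquad |f(y)|+\int_y^\infty|f'|\le C\bigl(\sigma(y/2)+e^{-cy/4}\bigr)\quad(y\ge0). \tag{5}$$
The second follows from Lemma 3, because $F_0-f$ is an integral of exponentials $e^{-hy}$, $h\ge c/4$, against a finite measure. In particular $f\in L^1(0,\infty)$. Since $\rho(h)/h$ is integrable, also $r\in L^1(0,\infty)$.

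We claim that
$$H(s,t)=\int_{\mathbb R}A_t(s-y)f(y)\,dy.$$
For the $\rho$-term this is Fubini's theorem and the identity $\int_{\mathbb R}A_t(u)e^{hu}du=e^{8h^3t}$, $h>0$ [DLMF, 9.10.13]. For the $r$-term, the Fourier multiplier $e^{8ik^3t}$ acts on $r\mathbf 1_{[-n,n]}$ as convolution with $A_t$. As $n\to\infty$, the multiplier side converges in $L^2$, and the convolution converges pointwise by (4) and dominated convergence. This proves the claim.

Integrating by parts on $y>0$, we obtain
$$H(s,t)=\int_{-\infty}^0A_t(s-y)f(y)\,dy-J_t(s)f(0)-\int_0^\infty J_t(s-y)f'(y)\,dy .$$
By (4) and (5), this is $C^1$ in $s$. The derivative $H_s$ is given by the same formula with $(A_t,J_t)$ replaced by $(A_t',-A_t)$.

Let $s\ge6c^2t$. By (4), each kernel evaluated at $s-y$ is $O(e^{-cs/3+cy/2})$. So the range $y\le s/2$, including the boundary term, contributes $O(e^{-cs/12})$ to $H$ and to $H_s$. The range $y\ge s/2$ contributes at most
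$$C\int_{s/2}^\infty|f'|\le C\bigl(\sigma(s/4)+e^{-cs/8}\bigr).\qquad∎$$

## 4. Reduction to a finite determinant

From now on $(x,t)\in\Omega$, a prime denotes $\partial_x$, and
$$\epsilon=E(2x,t).$$
We write $f=O_2(\eta)$ if $f$, $f'$ and $f''$ are all $O(\eta)$.

If $t_0$ is large, then $2x\ge6c^2t$ in $\Omega$, so Lemma 4 applies to all $s\ge2x$. Also $t^{-\alpha}e^{-2c(x-4c^2t)}\le e^{-2cL}$ in $\Omega$, and $\sigma$ is integrable. By taking $L$ and $t_0$ large we therefore make both $\epsilon$ and $\int_{2x}^\infty E(s,t)\,ds$ as small as we wish, uniformly in $\Omega$.

Put
$$\Gamma_j=\gamma_j^2e^{8\kappa_j^3t-2\kappa_jx},\qquad \Gamma=\operatorname{diag}(\Gamma_j),\qquad M^0_{ij}=\frac1{\kappa_i+\kappa_j}.$$
The $\Gamma_j$ can be exponentially large, but the error terms in the next lemma do not involve them.

**Lemma 5.** *In $\Omega$ there is a positive definite matrix $M(x,t)=M^0+O_2(\epsilon)$ such that*
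$$q=-2(\log\tau)''+O(\epsilon),\qquad \tau=\det(I+\Gamma M).$$

*Proof.* **Step 1: invert the continuous part.** Let $X$ be the Banach space of real, continuous, bounded, integrable functions on $[0,\infty)$. Write $\langle u,v\rangle=\int_0^\infty uv$, and set
$$e_j(y)=e^{-\kappa_jy},\qquad g(y)=G(2x+y,t),\qquad(\mathcal Gu)(y)=\int_0^\infty g(y+z)u(z)\,dz .$$
By Lemma 4, $G_s$ is continuous, integrable near $+\infty$, and tends to zero there. So $g\in X$ and the operator $\mathcal G$ on $X$ are $C^1$ functions of $x$. Moreover $\|g\|_1\le\frac12$, and
$$\|g\|_\infty+\|g'\|_\infty\le C\epsilon,\qquad\|\mathcal Gu\|_\infty+\|\mathcal G'u\|_\infty\le C\epsilon\|u\|_1 .$$
Since $\|\mathcal Gu\|_p\le\frac12\|u\|_p$ for $p=1,\infty$, the Neumann series defines $Q=(I+\mathcal G)^{-1}$, with $\|Qu\|_p\le2\|u\|_p$. Both $\mathcal G$ and $Q$ are symmetric for $\langle\cdot,\cdot\rangle$.

Let $u_j=Qe_j$ and $b=-Qg$. Their $L^1$ norms are uniformly bounded. Hence the four functions
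$$b,\qquad b'=-Q(g'+\mathcal G'b),\qquad u_j-e_j=-\mathcal Gu_j,\qquad u_j'=-Q\mathcal G'u_j \tag{6}$$
are $O(\epsilon)$ in the supremum norm.

**Step 2: the matrix $M$.** Define
$$M_{ij}=\langle e_i,u_j\rangle,\qquad v_j=u_j(0)=1-\langle g,u_j\rangle=1+\langle e_j,b\rangle .$$
By (6), $M-M^0$, $M'$, $v_j-1$ and $v_j'$ are $O(\epsilon)$. The matrix $M$ is symmetric. It is positive definite for small $\epsilon$, because $M^0$ is the Gram matrix of the linearly independent functions $e_j$.

From $u_j=e_j-\mathcal Gu_j$ we get $\partial_yu_j=-\kappa_je_j-\frac12\mathcal G'u_j$ and $u_j(\infty)=0$. From (6) we get $M_{ij}'=-\langle u_i,\mathcal G'u_j\rangle$. Therefore
$$-v_iv_j=\int_0^\infty\partial_y(u_iu_j)\,dy=-(\kappa_i+\kappa_j)M_{ij}+M_{ij}' . \tag{7}$$
This shows that $M$ is $C^2$ in $x$, with
$$M_{ij}''=(\kappa_i+\kappa_j)M_{ij}'-(v_iv_j)'=O(\epsilon).$$

**Step 3: solve the Marchenko equation.** Equation (3) reads
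$$(I+\mathcal G)B=-g-\sum_jz_je_j,\qquad z_j=\Gamma_j\bigl(1+\langle e_j,B\rangle\bigr).$$
Thus $B=b-\sum_jz_ju_j$. Substituting this into the definition of $z$ gives $Pz=v$, where $P=\Gamma^{-1}+M$ is positive definite. Hence
$$B(0)=b(0)-v^{\mathsf T}P^{-1}v .$$
Let $D=\operatorname{diag}(\kappa_j)$. By (7), $P'=DP+PD-vv^{\mathsf T}$. Since $\tau=\det\Gamma\cdot\det P$,
$$(\log\tau)'=-2\operatorname{tr}D+\operatorname{tr}(P^{-1}P')=-v^{\mathsf T}P^{-1}v .$$
So $q=-2\partial_xB(0)=-2(\log\tau)''-2b'(0)$, and $b'(0)=O(\epsilon)$ by (6). ∎

## 5. Proof of Theorem 1

Put
$$a_j=\frac1{2\kappa_j}\prod_{l>j}\Bigl(\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}\Bigr)^2,\qquad w_j=a_j\Gamma_j=e^{-2\theta_j},\qquad\tau_0=\prod_{j=1}^N(1+w_j).$$
Then $q^{sol}=-2(\log\tau_0)''$. By Lemma 5,
$$q-q^{sol}=-2\bigl(\log(\tau/\tau_0)\bigr)''+O(\epsilon). \tag{8}$$

For $S\subset\{1,\dots,N\}$ let $M_S$ be the corresponding principal submatrix, with $\det M_\emptyset=1$. Expanding $\det(I+\Gamma M)$ in principal minors gives
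$$\frac\tau{\tau_0}=\sum_Sp_Sd_S,\qquad p_S=\prod_{j\in S}\frac{w_j}{1+w_j}\prod_{j\notin S}\frac1{1+w_j},\qquad d_S=\frac{\det M_S}{\prod_{j\in S}a_j}.$$
The weights $p_S$ are positive and sum to $1$. Since $w_j'=-2\kappa_jw_j$, they satisfy $|p_S'|+|p_S''|\le Cp_S$. By Lemma 5, $\det M_S=\det M^0_S+O_2(\epsilon)$, and in particular $d_S=O_2(1)$. There are two kinds of sets $S$.

*(a) $S$ is empty or of the form $\{n,n+1,\dots,N\}$.* Cauchy's determinant formula gives
$$\det M^0_S=\prod_{j\in S}\frac1{2\kappa_j}\prod_{\substack{j,l\in S\\ j<l}}\Bigl(\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}\Bigr)^2=\prod_{j\in S}a_j .$$
Hence $d_S-1=O_2(\epsilon)$.

*(b) There is $j<N$ with $j\in S$ and $j+1\notin S$.* Then $p_S\le\min\{w_j,1/w_{j+1}\}$. Let $\delta_j=4\kappa_j(\kappa_{j+1}^2-\kappa_j^2)>0$. If $x\ge2(\kappa_j^2+\kappa_{j+1}^2)t$, then $w_j\le Ce^{-\delta_jt}$. Otherwise $1/w_{j+1}\le Ce^{-\delta_jt}$. Hence $p_S=O_2(e^{-\delta_jt})$.

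Let $\delta=\min\{c^3/6,\delta_1,\dots,\delta_{N-1}\}$. The two cases together give
$$\frac\tau{\tau_0}-1=\sum_Sp_S(d_S-1)=O_2(\epsilon+e^{-\delta t}).$$
For large $L$ and $t_0$ this implies $\tau/\tau_0\ge\frac12$, and then (8) gives $q-q^{sol}=O(\epsilon+e^{-\delta t})$. Finally,
$$\epsilon=\sigma(x/2)+t^{-\alpha}e^{-2c(x-4c^2t)}+e^{-cx/18},$$
and $e^{-cx/18}\le e^{-\delta t}$ because $x\ge3c^2t$. This proves Theorem 1, and with it Corollary 2 and Theorem A. ∎
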